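\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\congest}{\textsc{Congest}}

\begin{document}

\title{Deterministic Distributed Weighted All-Pairs Shortest Paths\\
in $O(n^{3/2})$ Rounds Without Blocker Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Agarwal, Ramachandran, King and
Pontecorvi that exact all-pairs shortest paths (APSP) in a weighted $n$-node
graph, directed or undirected, can be computed deterministically in
$O(n^{3/2}\sqrt{\log n})$ rounds of the \congest{} model. We replace their
blocker set by a pigeonhole choice that each node makes on its own. The
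resulting algorithm communicates only through Bellman-Ford and flooding, and it
takes at most $3n^{3/2}+3n$ rounds.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the distributed all-pairs shortest paths (APSP) problem, each node of a
weighted network has to learn its distance from every other node. Running
Bellman-Ford from one source after another does this in $O(n^2)$ rounds.
Agarwal, Ramachandran, King and Pontecorvi~\cite{ARKP18} were the first to beat
that bound deterministically, with an algorithm that takes
$O(n^{3/2}\sqrt{\log n})$ rounds.

Most of their proof is the construction of a \emph{blocker set}, a single small
set of nodes that meets the $h$-edge root-to-leaf paths of $n$ shortest path
trees. Since the set has to serve all sources at once, the trees must be
consistent with each other, and the network must maintain path counts in all of
them as the nodes of the set are chosen.

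In this paper we show that the sources do not have to agree on anything. A node
$u$ groups other nodes into $h$ layers, according to the Bellman-Ford round in
which their distance from $u$ last improves. Each layer meets a shortest path
from $u$ to every node that needs more than $h$ hops, and the smallest layer has
at most $n/h$ nodes. So $u$ broadcasts its distances to its smallest layer. With
these at most $n^2/h$ values in hand, every node can finish the computation
locally. No shortest path trees are built, no ties between paths are broken, and
the factor $\sqrt{\log n}$ disappears.

Section~\ref{sec:outline} contains the algorithm and its analysis. The two
standard communication routines that it calls are proved in
Section~\ref{sec:primitives}, so the proof relies on no outside result.

\subsection{The \congest{} Model}\label{sec:congest}

We work in the model of~\cite{ARKP18}. The nodes of a graph $G=(V,E)$ are
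processors with IDs $1,\dots,n$. At the start a node knows $n$, its ID, and its
incident edges with their weights. Messages travel both ways along an edge even
if $G$ is directed, and the underlying undirected graph is connected. Time is
divided into synchronous rounds. During a round a node may send $O(\log n)$ bits
to each neighbor, and these arrive before the next round begins. Local
computation is free. As in~\cite{ARKP18}, a node in our algorithm always sends
the same message to all its neighbors.

Edge weights $w(e)$ are integers of absolute value at most $\mathrm{poly}(n)$.
Zero and negative weights are allowed, provided that no cycle has negative
weight. We treat an undirected edge as two opposite directed edges. Our algorithm
only adds and compares weights, so it also handles arbitrary real weights if a
message can hold one distance value.

\subsection{Prior Work}\label{sec:prior}

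\textbf{Deterministic Algorithms.}
The algorithm of~\cite{ARKP18} finds its blocker set with a distributed version
of King's greedy method~\cite{King99}. Agarwal and Ramachandran~\cite{AR18}
streamlined this construction, and theirs is the simplest earlier proof we know.
It still needs a consistent collection of trees, the greedy covering analysis,
and pipelined updates of path counts at ancestors and descendants. The same
authors later reached $\tilde O(n^{4/3})$ rounds for non-negative
weights~\cite{AR20}, using a derandomized set cover algorithm and a new routing
procedure. That bound is better than ours, but its proof is much longer.

\textbf{Randomized Algorithms.}
With randomness, a blocker set can be obtained by sampling, as in Ullman and
Yannakakis~\cite{UY91}. The round bound for exact APSP fell from
$\tilde O(n^{5/3})$ in Elkin~\cite{Elkin17} to $\tilde O(n^{5/4})$ in Huang,
Nanongkai and Saranurak~\cite{HNS17}, and then to $\tilde O(n)$ in Bernstein and
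Nanongkai~\cite{BN19}.

\textbf{Related Techniques.}
We keep the outline of~\cite{ARKP18}: hop-limited Bellman-Ford from all sources,
then a broadcast, then a local step. Giving each node a few shortcut edges is
also an old idea. Shi and Spencer~\cite{SS99} join a node to its $k$ nearest
nodes, and Elkin~\cite{Elkin17} uses their shortcuts in the \congest{} model.
Choosing sparse breadth-first levels by pigeonhole is classical; see, for
example, the connectivity algorithm of Barnes, Buss, Ruzzo and
Schieber~\cite{BBRS98}. Pairs whose hop-limited distance drops at a given hop
count appear in the hub sets of Karczmarz and Sankowski~\cite{KS21}. The recent
parallel algorithm of Lifshitz~\cite{Lifshitz26} splits a shortest path with
fewest edges at a prescribed hop count, as we do. The flooding bound goes back to
Topkis~\cite{Topkis85}. What we have not seen elsewhere is the observation that
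shortcuts from each node to its own smallest layer make a blocker set
unnecessary.

\section{Overview of the APSP Algorithm}\label{sec:outline}

Paths may repeat nodes, and a \emph{shortest} path is one of minimum weight. Let
$\delta(u,v)$ be the minimum weight of a path from $u$ to $v$ in $G$, and let
$\delta_i(u,v)$ be the minimum over paths with at most $i$ edges. A minimum over
no paths is $\infty$. Thus
\[
\delta_0(u,v)\ \ge\ \delta_1(u,v)\ \ge\ \delta_2(u,v)\ \ge\ \cdots\ \ge\ \delta(u,v).
\]
The task is for each node $v$ to output $\delta(u,v)$ for all $u\in V$. We fix
$h=\lceil\sqrt n\,\rceil$.

\begin{definition}[\textbf{Layers}]\label{def:layers}
For $u\in V$ and $1\le i\le h$, the \emph{$i$-th layer} of $u$ is
\[
L_i(u)=\{\,x\in V \;:\; \delta_{i-1}(u,x)>\delta_i(u,x)=\delta_h(u,x)\,\}.
\]
Let $S(u)$ be the first of $L_1(u),\dots,L_h(u)$ that has minimum size. It may be
empty.
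\end{definition}

If $x\in L_i(u)$, then $i$ is the least index with
$\delta_i(u,x)=\delta_h(u,x)$. So the $h$ layers of $u$ are disjoint, and
\begin{equation}\label{eq:small}
|S(u)|\le n/h .
\end{equation}

\begin{algorithm}[H]
\caption{APSP by Smallest Layers}\label{algMain}
\begin{algorithmic}[1]
\State Use Bellman-Ford to compute, at each node $v$, the values $\delta_i(s,v)$
and $\delta_i(v,s)$ for all $s\in V$ and $0\le i\le h$.\label{step:bf}
\State Each node $u$ finds $S(u)$ locally, and broadcasts the \emph{shortcut}
$\langle u,x,\delta_h(u,x)\rangle$ to the whole network for each
$x\in S(u)$.\label{step:bc}
\State \textbf{Local step at each node $v$:} let $H_v$ be the directed graph on
$V$ with an edge $(u,x)$ of weight $\delta_h(u,x)$ for each $u\in V$ and each
$x\in S(u)\cup\{v\}$ for which this weight is finite. For each $u$, output the
distance from $u$ to $v$ in $H_v$.\label{step:local}
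\end{algorithmic}
\end{algorithm}

Each node has the data that these steps require. After Step~\ref{step:bf}, node
$u$ knows all the values $\delta_i(u,x)$ that define its layers. Node $v$ knows
the edges of $H_v$ that enter $v$ from Step~\ref{step:bf}, and it receives all
other edges of $H_v$ in Step~\ref{step:bc}.

\begin{lemma}\label{lem:correct}
For all $u,v\in V$, the distance from $u$ to $v$ in $H_v$ equals $\delta(u,v)$.
\end{lemma}

\begin{proof}
Fix $v$. Each edge of $H_v$ has the weight of a path in $G$ with the same
endpoints, and hence so does each path of $H_v$. Thus the distance from $u$ to
$v$ in $H_v$ is at least $\delta(u,v)$.

For the other direction, let $\delta(u,v)$ be finite. Among the shortest paths
from $u$ to $v$ in $G$, take a path $p$ with the fewest edges, say $k$. We show
by induction on $k$ that $H_v$ has a path from $u$ to $v$ of weight
$\delta(u,v)$. If $k\le h$, the edge $(u,v)$ of $H_v$ is such a path.

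Suppose $k>h$, and let $i\le h$ be an index with $S(u)=L_i(u)$. Cut $p$ after its
first $i$ edges, at a node $x$. Both parts are shortest paths, since otherwise we
could make $p$ lighter. No shortest path from $u$ to $x$ has fewer than $i$
edges, since otherwise we could reduce the number of edges of $p$ without
changing its weight. Therefore
\[
\delta_{i-1}(u,x)>\delta(u,x)=\delta_i(u,x)=\delta_h(u,x).
\]
So $x\in L_i(u)=S(u)$, and $H_v$ has an edge $(u,x)$ of weight $\delta(u,x)$. The
second part of $p$ is a shortest path from $x$ to $v$ with $k-i<k$ edges, so by
induction $H_v$ has a path from $x$ to $v$ of weight $\delta(x,v)$. The edge
followed by this path has weight $\delta(u,x)+\delta(x,v)=w(p)=\delta(u,v)$.
\end{proof}

To count rounds we use two standard facts, which are proved in the next section.

\begin{lemma}\label{lem:bf}
Step~\ref{step:bf} of Algorithm~\ref{algMain} can be carried out
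deterministically in $2nh$ rounds.
\end{lemma}

\begin{lemma}\label{lem:flood}
Suppose that there are at most $K$ items, each of which fits in one message and
starts at one node. Then all items can be delivered to all nodes
deterministically in $K+n$ rounds.
\end{lemma}

\begin{theorem}\label{thm:main}
In the \congest{} model, Algorithm~\ref{algMain} deterministically computes exact
weighted APSP in a directed or undirected graph within $3n^{3/2}+3n$ rounds.
\end{theorem}

\begin{proof}
The output is correct by Lemma~\ref{lem:correct}. Step~\ref{step:bf} takes $2nh$
rounds by Lemma~\ref{lem:bf}. By~\eqref{eq:small} there are at most
$K=n\lfloor n/h\rfloor$ shortcuts, each made of two IDs and one distance value,
so Step~\ref{step:bc} takes $K+n$ rounds by Lemma~\ref{lem:flood}. Both durations
depend only on $n$, so all nodes know when each step ends.
Step~\ref{step:local} sends no messages. Since $\sqrt n\le h\le\sqrt n+1$, the
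total is at most $2nh+n^2/h+n\le 3n^{3/2}+3n$.
\end{proof}

\section{Computing and Broadcasting the Shortcuts}\label{sec:primitives}

\subsection{Hop-Limited Distances}

\begin{proof}[Proof of Lemma~\ref{lem:bf}]
We run $h$ rounds of Bellman-Ford~\cite{Bellman58,Ford56} from a source $s$. Each
node $v$ knows $\delta_0(s,v)$, which is $0$ if $v=s$ and $\infty$ otherwise. In
round $i$ each node $y$ sends $\delta_{i-1}(s,y)$ to its neighbors, and each node
$v$ then computes and stores
\[
\delta_i(s,v)=\min\Bigl\{\delta_{i-1}(s,v),\
\min_{(y,v)\in E}\bigl(\delta_{i-1}(s,y)+w(y,v)\bigr)\Bigr\}.
\]
A finite value is a sum of at most $h$ edge weights, so it fits in a message.
Links work in both directions, so we can repeat the procedure with all edges of
$G$ reversed. This gives $v$ the values $\delta_i(v,s)$ in $h$ more rounds. Doing
both for $s=1,\dots,n$ in turn takes $2nh$ rounds.
\end{proof}

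\subsection{Flooding}

\begin{proof}[Proof of Lemma~\ref{lem:flood}]
In each round, each node sends to all its neighbors the lexicographically first
item that it holds and has not yet sent. If it has no such item, it is silent.

Fix an item $a$. Let $d(v)<n$ be the hop distance, in the underlying undirected
graph, from the starting node of $a$ to $v$. We prove the following for all $v$
by induction on $t$:
\begin{quote}
If $v$ does not send $a$ in the first $t$ rounds, then it sends at least
$t-d(v)$ items in those rounds.
\end{quote}
This is trivial for $t=0$. Let $t\ge1$, and suppose that $v$ does not send $a$ in
the first $t$ rounds. If $v$ sends an item in round $t$, the claim follows from
the claim for $v$ and $t-1$. Otherwise, at the start of round $t$, node $v$ has
already sent everything it holds. Then $v$ is not the starting node of $a$, so it
has a neighbor $y$ with $d(y)=d(v)-1$. Every item that $y$ sent in the first
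$t-1$ rounds has reached $v$, and so has been sent by $v$. Hence $a$ is not among
these items, and by induction there are at least $(t-1)-d(y)=t-d(v)$ of them.
This proves the claim.

For $t=K+n$ we have $t-d(v)>K$, but no node sends more than $K$ items. So by that
round every node has sent $a$, and therefore holds it.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that Bellman-Ford, the pigeonhole principle and one broadcast give
exact weighted APSP in $O(n^{3/2})$ deterministic rounds. This proves the main
theorem of~\cite{ARKP18} with a slightly better bound. That paper needs a common
blocker set because it runs a full single-source computation from each blocker
node. We run no such computation, since a path that reaches $x\in S(u)$ simply
continues through $S(x)$. It therefore does no harm if the union of the sets
$S(u)$ is large.

We leave open whether an equally simple argument can match the
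$\tilde O(n^{4/3})$ bound of~\cite{AR20}, and whether a deterministic algorithm
can match the $\tilde O(n)$ bound of~\cite{BN19}.

\end{document}
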